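\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nott}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\kb}{\bar k}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Sparse representatives for the finite subgroups of the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction and convention}

\subsection{Introduction}
Let $k$ be a perfect field of characteristic $p>0$, and let
$\Nott=X+X^2k[[X]]$ be the Nottingham group, whose group law is composition.
Its elements of order $p$ were classified by B.~Klopsch.

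\begin{theorem}[\cite{Kl}; see \cite{BCPS} for perfect fields]
\label{Klopsch}
Every element of order $p$ in $\Nott$ is conjugate in $\Nott$ to exactly one
of the series
$$
\kappa_{m,c}(X)=X(1+cX^m)^{-1/m},\qquad m\geq 1,\quad p\nmid m,\quad
c\in k^{\times}.
$$
\end{theorem}

A series $X+cX^{m+1}+\cdots$ with $c\neq 0$ is said to have depth $m$.
Every finite $p$-group embeds in $\Nott$, and explicit descriptions of torsion
elements of higher order have been asked for several times
(\cite[p.~216]{Ca}, \cite[\S 5.4]{L}, \cite{BCPS}).
By the theorems of Harbater \cite{H} and Katz--Gabber \cite{Ka}, a finite
subgroup is conjugate to a group of algebraic series. Over a finite field such
series are generated by automata \cite{Ch}, and automata for several groups of
order at most $8$ are computed in \cite{BCT} and \cite{Ke}. Closed formulas for
elements of order $p^n>p$ have been known only for $p^n=4$; see the
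introductions of these two papers. Bleher, Chinburg, Poonen and Symonds
\cite{BCPS} showed that $4$ is the only such order for which the iterates can
generate a single Artin--Schreier extension of $k(X)$.

We call a series $\sum a_iX^i\in k[[X]]$ \emph{sparse} if it is algebraic over
$k(X)$ and
$$
\#\{i\leq n\mid a_i\neq 0\}=O((\log n)^r)\qquad (n\to\infty)
$$
for some $r$. For $k=\F_2$, Byszewski, Cornelissen and Tijsma \cite{BCT} found
sparse representatives for the elements of order $2$ and depth $2^{\mu}\pm 1$,
and exhibited sparse elements of order $4$ with minimal ramification.
They asked \cite[\S 1.5]{BCT} whether there is a sparse element of order $2$ and
depth $11$ and, more generally, whether every element of finite order is
conjugate to a sparse series, or at least to a series in one of two larger
classes. We answer these questions affirmatively, for every $p$ and for
all finite subgroups.

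\begin{theorem}
\label{main}
Let $G$ be a finite subgroup of the group $k^{\times}X+X^2k[[X]]$ under
composition, and let $M\geq 1$. There is a series $\phi\in\Nott$ with
$\phi\equiv X \bmod X^{M+1}$ which has the following properties.
\begin{enumerate}
\item
For every $f\in G$, the series $\phi\circ f\circ\phi^{-1}$ is sparse.
\item
If $k$ is algebraic over $\F_p$, each $\phi\circ f\circ\phi^{-1}$ is a finite
$k$-linear combination of series
\begin{equation}
\label{closed form}
\sum_{0\leq j_1\leq\cdots\leq j_r}X^{c_0+c_1q^{j_1}+\cdots+c_rq^{j_r}}.
\end{equation}
Here $r\geq 0$, $q$ is a power of $p$, the $c_i$ are rational numbers with
$c_i+\cdots+c_r>0$ for $0\le i\le r$, and all the exponents are positive
integers.
\item
If the elements of $G$ are algebraic over $k(X)$, then so is $\phi$.
\end{enumerate}
\end{theorem}

In particular, over a finite field every conjugacy class of torsion elements
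contains an element given by a closed formula. We do not try to bound $r$ and
$q$.

The simplest case, that of an involution, can be done by hand. Let $p=2$ and
let $m$ be odd. Choose a power $q\geq 2$ of $2$ such that $2q-1=am$ with
$a\in\Z$, and put
$$
h(T)=\sum_{j\geq 0}T^{(q^j-1)/(q-1)},\qquad
\tau(X)=Xh(X^{2q-1}),\qquad f(X)=Xh(X^m)^a .
$$
Since $h=1+Th^q$, the series $\tau$ is the unique solution in $Xk[[X]]$ of
$X+\tau=(X\tau)^q$. This equation is symmetric, so $\tau\circ\tau=X$.
(The sparse involutions $\tau$ are among those of \cite{BCT}.)
From $f(X^a)=\tau(X)^a$ we get $f\circ f=X$. As $a$ is odd, $f$ has depth $m$.
For $m=11$ we obtain the sparse involution
$$
X\Big(\sum_{j\geq 0}X^{11(512^j-1)/511}\Big)^{93}.
$$

For the general case, let $G$ act on $k((t))$, and let $z$ be a suitable
uniformizer of the field fixed by its Sylow $p$-subgroup. We construct a
uniformizer $u$ of $k((t))$ with two properties. First, $u$ is obtained from
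$z$ by field operations and by solving additive equations. Second, $z$ is
obtained in the same way from a root of $u$ of order prime to $p$. The first
property passes from $u$ to its conjugates under $G$, and the second then
expresses these conjugates in terms of $u$. The expressions contain
denominators, which are removed by one more change of variable.

In Section \ref{sec sparse} we show that solving additive equations preserves
sparseness. Section \ref{sec denominators} treats the denominators. Section
\ref{sec change} contains the changes of variable from which $u$ is built, and
is the main part of the argument. Theorem \ref{main} is proved in Section
\ref{sec main}, where we also give a formula for every class of order $p$.

\subsection{Convention}
The letters $N$ and $N'$ always denote positive integers prime to $p$, and $q$
denotes a power of $p$ greater than $1$. We write $\kb$ for an algebraic
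closure of $k$, and $\Z_{(p)}$ for the ring of rational numbers with
denominator prime to $p$. An additive polynomial is a polynomial
$A=\sum a_iX^{p^i}\in\kb[X]$. It is separable if $a_0\neq 0$.

We put $L=k((t))$ and write $\Aut(k[[t]])$ for the group of $k$-algebra
automorphisms of $k[[t]]$. For $\sigma\in\Aut(k[[t]])$ and a uniformizer $w$ of
$L$, define $\sigma_w\in k[[X]]$ by $\sigma(w)=\sigma_w(w)$. The map
$\sigma\mapsto\sigma_t$ is an anti-isomorphism onto $k^{\times}X+X^2k[[X]]$,
and
\begin{equation}
\label{conjugation}
\sigma_w=\phi\circ\sigma_t\circ\phi^{-1}\qquad\text{if } w=\phi(t).
\end{equation}
If $K\subset L$ is the fixed field of a finite subgroup of $\Aut(k[[t]])$,
then $L/K$ is totally ramified, and $K=k((s))$ for any uniformizer $s$ of $K$.

All constructions take place in the field
$$
\Omega=\bigcup_N\kb((t^{1/N})),
$$
with the valuation $v$ normalized by $v(t)=1$. Every element of $\Omega$ has all
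its $N$-th roots in $\Omega$. For a uniformizer $w$ of $L$ we fix a compatible
system of roots $w^{1/N}$. Then $\Omega=\bigcup_N\kb((w^{1/N}))$. Taking
$w=\sigma(t)$, we see that every $\sigma\in\Aut(k[[t]])$ extends to an
automorphism of $\Omega$ over $\kb$.

\section{Additive polynomials and sparse series}
\label{sec sparse}

The connection between sparse series and Artin--Schreier extensions is due to
Albayrak and Bell \cite{AB}, who characterized the ring of sparse series over
$\overline{\F}_p$. The two propositions of this section are variants of parts
of their work. We prove them in the form in which they will be used.

\subsection{Saturated subrings}

\begin{definition}
\begin{enumerate}
\item
A subring $R$ of $\Omega$ is \emph{saturated} if it contains $\kb$ and
contains every $x\in\Omega$ such that $A(x)\in R$ for some separable additive
polynomial $A$.
\item
For a uniformizer $w$ of $L$, let $R(w)$ be the smallest saturated subring
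containing $w^c$ for all $c\in\Z_{(p)}$.
\item
For $x\in\Omega^{\times}$, let $E_N(x)$ be the smallest saturated subfield
containing the $N$-th roots of $x$, and put $E(x)=\bigcup_NE_N(x)$.
\end{enumerate}
\end{definition}

Intersections and directed unions of saturated subrings are saturated. Hence
these objects exist, and $E(x)$ is a saturated subfield. The algebraic closure
of $\kb(x)$ in $\Omega$ is saturated, so $E(x)$ is algebraic over $k(x)$.

\begin{proposition}
\label{R is sparse}
Let $w$ be a uniformizer of $L$ and $f\in k[[X]]$. If $f(w)\in R(w)$, then $f$
is sparse.
\end{proposition}

\begin{proof}
The series $f$ is algebraic because $R(w)\subset E(w)$. For
$x=\sum_c x_cw^c\in\Omega$, let $\nu_x(n)$ be the number of $c\leq n$ with
$x_c\neq 0$. Let $S$ be the set of $x$ such that $\nu_x(n)=O((\log n)^r)$ for
some $r$. It contains $\kb$ and all the $w^c$. It is a ring, since
$$
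\nu_{xy}(n)\leq\nu_x(n-v(y))\,\nu_y(n-v(x))\qquad (x,y\neq0).
$$
It is enough to show that $S$ is saturated.

Let $A$ be separable and additive, and let $A(x)\in S$. The part of $x$ with
exponents $\leq 0$ is a finite sum. After subtracting it we may assume that
$0<v(x)<\infty$. Put $y=A(x)$, so that $v(y)=v(x)$. The compositional inverse
of $A$ is a power series of the form $\sum_j b_jX^{p^j}$, and therefore
$x=\sum_jb_jy^{p^j}$. For $n\geq v(y)$ this gives
$$
\nu_x(n)\leq\big(1+\log_p(n/v(y))\big)\,\nu_y(n).
$$
Hence $x\in S$.
\end{proof}

\subsection{Multiple Artin--Schreier sums}
In this subsection $k$ is algebraic over $\F_p$, and $w$ is a uniformizer of
$L$. For $c_0,\dots,c_r\in\Z_{(p)}$ put $d_i=c_i+\cdots+c_r$. The tuple
$(c_0;c_1,\dots,c_r)$ is \emph{admissible} if $d_1,\dots,d_r>0$, and
\emph{positive} if moreover $d_0>0$. For an admissible tuple we set
$$
\Lambda_q(c_0;c_1,\dots,c_r)=
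\sum_{0\leq j_1\leq\cdots\leq j_r}w^{c_0+c_1q^{j_1}+\cdots+c_rq^{j_r}}.
$$
For $r=0$ this is $w^{c_0}$. With $j_0=0$, the exponent equals
\begin{equation}
\label{exponent}
d_0+\sum_{i=1}^rd_i(q^{j_i}-q^{j_{i-1}}).
\end{equation}
Thus it is at least $d_0$ and tends to infinity with $j_r$, and the sum defines
an element of $\Omega$.

\begin{proposition}
\label{R is closed form}
Let $k$ be algebraic over $\F_p$ and $f\in Xk[[X]]$. If $f(w)\in R(w)$, then
$f$ is a finite $k$-linear combination of series \eqref{closed form} satisfying
the conditions of Theorem \ref{main}\,(2).
\end{proposition}

\begin{proof}
Let $\cL_q$ be the $\F_q$-span of the sums $\Lambda_q$ of admissible tuples.
We will use the following observation.
\begin{itemize}
\item[($*$)]
If $i\geq 1$, multiplying $c_i,\dots,c_r$ by $q$ does not decrease any $d_l$.
So it preserves admissibility and positivity.
\end{itemize}
In particular, if some of the inequalities $j_{i-1}\leq j_i$ in the definition
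of $\Lambda_q$ are made strict, then a shift of indices shows that the result
is again a sum $\Lambda_q$ of an admissible tuple.

\emph{Step 1: $\cL_q$ is a ring.}
In a product of two sums, merge the two sequences of indices into one weakly
increasing sequence, putting entries of the first sequence first in case of a
tie. The terms which give a fixed shuffle are described by a chain of
inequalities, which are strict exactly where an entry of the second sequence is
followed by an entry of the first. The tail sums of the shuffled coefficients
are sums of tail sums of the two factors, so the shuffled tuple is admissible.

\emph{Step 2: $\cL_q\subset\cL_{q^e}$ for $e\geq 1$.}
Split the sum according to the remainders $\rho_i$ of $j_i-j_{i-1}$ modulo $e$.
This gives
\begin{equation}
\label{change of q}
\Lambda_q(c_0;c_1,\dots,c_r)=\sum_{0\leq\rho_1,\dots,\rho_r<e}
\Lambda_{q^e}(c_0;c_1q^{\rho_1},\dots,c_rq^{\rho_1+\cdots+\rho_r}),
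\end{equation}
and ($*$) applies. Hence $\cL=\bigcup_q\cL_q$ is a ring containing $\kb$ and
all the $w^c$.

\emph{Step 3: every $y\in\cL_q$ can be written as $y'+y''$, where $y'$ is a
finite sum of monomials with exponents $\leq 0$, and $y''$ is an
$\F_q$-combination of sums $\Lambda_q$ of positive tuples.}
This is clear for sums with $r=0$. For $r\geq 1$, separating the terms with
$j_1=0$ gives
$$
\Lambda_q(c_0;c_1,\dots,c_r)=\Lambda_q(c_0+c_1;c_2,\dots,c_r)
+\Lambda_q(c_0;qc_1,\dots,qc_r).
$$
Apply this repeatedly to the last term until its tuple is positive, and use
induction on $r$ for the other terms.

\emph{Step 4: $\cL$ is saturated.}
Let $A$ be separable and additive, and let $A(x)\in\cL$. Choose $q$ so that
$A(x)\in\cL_q$ and $\F_q$ contains the coefficients and the roots of $A$. By
Euclidean division for additive polynomials, $X-X^q=B(A(X))+C(X)$ with
$B,C\in\F_q[X]$ additive and $\deg C<\deg A$. Since $C$ vanishes at the roots
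of $A$, which are simple, $C=0$. Thus $y=x-x^q=B(A(x))$ lies in $\cL_q$. Write
$y=y'+y''$ as in Step 3. For a positive tuple we have
$$
\sum_{j\geq 0}\Lambda_q(c_0;c_1,\dots,c_r)^{q^j}
=\Lambda_q(0;c_0,c_1,\dots,c_r).
$$
Hence $x''=\sum_{j\geq 0}(y'')^{q^j}$ lies in $\cL_q$. The element $x'=x-x''$
satisfies $x'-(x')^q=y'$. Its part with positive exponents is therefore equal
to its own $q$-th power, and so is zero. Thus $x'$ is a finite sum of monomials,
and $x\in\cL$.

It follows that $R(w)\subset\cL$. By Step 3, $f(w)$ is a $\kb$-combination of
sums $\Lambda_q$ of positive tuples. By \eqref{change of q} we may assume that
$(q-1)c_i\in\Z$ for all the entries which occur. Then all the exponents
\eqref{exponent} of one sum are congruent to $d_0$ modulo $\Z$. As $f(w)$ has
only integral exponents, the sums with $d_0\notin\Z$ can be discarded. Finally,
the sums $\Lambda_q$ have coefficients in $\F_p$. Applying a $k$-linear
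projection $\kb\to k$ to all coefficients gives a $k$-linear combination.
\end{proof}

\section{Removal of denominators}
\label{sec denominators}

The field $E(u)$ contains series which are not sparse, for example $1/(1-u)$.
In this section we show that finitely many of its elements can be made sparse
by a change of uniformizer. Collapsing a finite set by an additive polynomial
is a familiar device from Belyi type theorems in characteristic $p$ (compare
\cite{Ked}). The polynomials $g$ with $g(X^N)=A(X)^N$, which appear here and in
Lemma \ref{move 1}, are the sublinearized polynomials of Cohen \cite{Co}.

\begin{proposition}
\label{denominators}
Let $u$ be a uniformizer of $L$, $\Sigma$ a finite subset of $E(u)$, and
$M\geq 1$. There is a polynomial $g\in k[X]$ with $g\equiv X\bmod X^{M+1}$
such that $\Sigma\subset R(g(u))$.
\end{proposition}

\begin{proof}
Choose $N$ with $\Sigma\subset E_N(u)$. For a nonzero $D\in k[X]$, let $R_D$ be
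the smallest saturated subring containing $u^{1/N}$ and $1/D(u)$. The union of
the $R_D$ is directed, so it is a saturated subring of $E_N(u)$. Every nonzero
element of $\kb[u^{1/N}]$ is integral over $k[u]$, and hence divides a nonzero
element of $k[u]$. So the union contains the field $\kb(u^{1/N})$. Being
algebraic over this field, it is itself a field, and therefore equals $E_N(u)$.
We fix $D$ with $\Sigma\subset R_D$.

Choose $q$ with $N\mid q-1$ and $(q-1)/N\geq M$. Let $V\subset\kb$ be the
$\F_q$-span of the roots of $D(X^N)$. It is finite and stable under
$\operatorname{Gal}(\kb/k)$. As $k$ is perfect, the polynomial
$$
A(X)=X\prod_{0\neq\alpha\in V}(1-X/\alpha)
$$
has coefficients in $k$. As $V$ is an $\F_q$-vector space, it has the form
$X+\sum_{i\geq 1}a_iX^{q^i}$. Put
$$
g(X)=X\Big(1+\sum_{i\geq 1}a_iX^{(q^i-1)/N}\Big)^N,\qquad w=g(u).
$$
Then $g\equiv X\bmod X^{M+1}$ and $g(X^N)=A(X)^N$.

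This identity shows that $A(u^{1/N})$ is an $N$-th root of $w$. Hence
$u^{1/N}\in R(w)$. It also shows that every root of $D$ is a root of $g$, so
$g^j=CD$ for some $j\geq1$ and $C\in k[X]$. Hence $1/D(u)=C(u)w^{-j}\in R(w)$.
Therefore $R_D\subset R(w)$.
\end{proof}

\begin{corollary}
\label{criterion}
Let $G$ be a finite subset of $\Aut(k[[t]])$ and $M\geq1$. Let $u$ be a
uniformizer of $L$ such that $\sigma(u)\in E(u)$ for all $\sigma\in G$. Then
there is $w\in k[u]$ with $w\equiv u\bmod u^{M+1}$ such that
$\sigma(w)\in R(w)$ for all $\sigma\in G$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{denominators} to $\{\sigma(u)\mid\sigma\in G\}$ and put
$w=g(u)$. Since $g$ is a polynomial, $\sigma(w)=g(\sigma(u))$ lies in the ring
$R(w)$.
\end{proof}

\section{Reversible changes of variable}
\label{sec change}

\subsection{Definition and composition}

\begin{definition}
For $s,u\in\Omega^{\times}$ we write $s\to_Nu$ if
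$$
u\in E_1(s)\qquad\text{and}\qquad s^{1/N}\in E(u).
$$
\end{definition}

The second condition does not depend on the choice of the root, and is
equivalent to $E_N(s)\subset E(u)$. We ask for a root of $s$, and not only for
$s$ itself, so that these relations can be composed.

\begin{lemma}
\label{composition}
Suppose that $s\to_Nu$. Then there is $N'$ such that $u\to_{N'}w$ implies
$s\to_Nw$, for every $w\in\Omega^{\times}$.
\end{lemma}

\begin{proof}
Choose $N'$ with $s^{1/N}\in E_{N'}(u)$. If $u\to_{N'}w$, then
$w\in E_1(u)\subset E_1(s)$ and $s^{1/N}\in E_{N'}(u)\subset E(w)$.
\end{proof}

Thus each step of a construction has to be available for an arbitrary $N$,
which is prescribed by the earlier steps. In each of the following lemmas this
is arranged by a congruence on $q$.

\subsection{Approximation of a change of uniformizer}
In this subsection $s$ is a nonzero element of $tk[[t]]$.

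\begin{lemma}
\label{move 1}
Let $n\geq1$ be prime to $p$ and $c\in k^{\times}$. Let $q\equiv 1\bmod nN$ and
put $b=(q-1)/n$. Then $s\to_Nu$ for $u=s(1+cs^n)^b$.
\end{lemma}

\begin{proof}
Clearly $u\in E_1(s)$. Choose $x\in\Omega$ with $x^b=s$. Then $(x+cx^q)^b=u$,
so $x+cx^q\in E_b(u)$, and hence $x\in E_b(u)$. The element $x^{b/N}$ is an
$N$-th root of $s$.
\end{proof}

In characteristic $2$ we use a second family of substitutions.

\begin{lemma}
\label{move 2}
Let $p=2$, let $n\geq1$ be odd and $c\in k^{\times}$. Put
$\eta(X)=\sum_{j\geq 0}(cX^n)^{2^j}$. Let $q\geq 4$ with $q\equiv 2\bmod nN$,
and put $a=(q-2)/n$. Then $s\to_Nu$ for $u=s(1+\eta(s))^a$.
\end{lemma}

\begin{proof}
The element $y=\eta(s)$ satisfies $y+y^2=cs^n$. Hence $y$ and $u$ lie in
$E_1(s)$. Choose $x\in\Omega$ with $x^{q-1}=y$. Then
$$
(x+x^q)^{q-1}=y(1+y)^{q-1}=cs^n(1+y)^{q-2}=cu^n.
$$
So $x+x^q\in E_{q-1}(u)$, and hence $x,y\in E(u)$. The element
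$u^{1/N}(1+y)^{-a/N}$ of $E(u)$ is an $N$-th root of $s$.
\end{proof}

\begin{proposition}
\label{density}
Let $\phi\in k^{\times}X+X^2k[[X]]$. For every nonzero $s\in tk[[t]]$, every
$N$ and every $M\geq1$, there is $\psi\in k[[X]]$ with
$\psi\equiv\phi\bmod X^{M+1}$ and $s\to_N\psi(s)$.
\end{proposition}

\begin{proof}
If $s\to_Nu$, then $s\to_Ncu$ for $c\in k^{\times}$. So it is enough to treat
$\phi\in\Nott$. Let $H$ be the set of $\phi\in\Nott$ for which the assertion
holds for all $s$, $N$ and $M$. It contains $X$ and is closed in the $X$-adic
topology.

The set $H$ is stable under composition. Indeed, let $\phi_1,\phi_2\in H$.
Choose an approximation $\psi_1$ of $\phi_1$ with $s\to_N\psi_1(s)$, and take
$N'$ as in Lemma \ref{composition}. Then choose an approximation $\psi_2$ of
$\phi_2$ with $\psi_1(s)\to_{N'}\psi_2(\psi_1(s))$. The series
$\psi_2\circ\psi_1$ is the required approximation of $\phi_2\circ\phi_1$.

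In Lemma \ref{move 1} we can take $q$ arbitrarily large, and
$$
X(1+cX^n)^{(q-1)/n}\equiv X(1+cX^n)^{-1/n}\mod X^{q+1}.
$$
So $H$ contains $\kappa_{n,c}=X-(c/n)X^{n+1}+\cdots$ for all $n$ prime to $p$
and all $c\in k^{\times}$. If $p=2$, Lemma \ref{move 2} shows in the same way
that $H$ contains
$$
X(1+\eta(X))^{-2/n}=X+c^2X^{2n+1}+\cdots
$$
for all odd $n$ and all $c\in k^{\times}$, and in this case every element of
$k$ is a square. By Proposition \ref{generators} of the appendix, $H=\Nott$.
\end{proof}

\subsection{Extensions of degree $p$}

\begin{lemma}
\label{move 3}
Let $s,y\in\Omega^{\times}$ satisfy $v(s)>0$ and $y^p-y=cs^{-m}$, where
$c\in k^{\times}$ and $m\geq1$ is prime to $p$. Choose $q$ with
$pq\equiv 1\bmod (p-1)mN$, and put
\begin{equation}
\label{a and b}
a=\frac{pq-1}{(p-1)m},\qquad b=\frac{q-1}{p-1},\qquad u=y^{-a}s^{-b}.
\end{equation}
Then $v(u)=v(s)/p$ and $s\to_Nu$.
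\end{lemma}

\begin{proof}
We have $am=pb+1$, $N\mid a$ and $p\nmid b$. Since $v(y)=-mv(s)/p$, we get
$v(u)=(am-pb)v(s)/p=v(s)/p$. It is clear that $y$ and $u$ lie in $E_1(s)$.

Choose $x\in\Omega$ with $x^b=1/y$, and put $\omega=x^a/s$. Then $\omega^b=u$,
and
\begin{equation}
\label{key}
x-x^q=x(1-y^{1-p})=xy^{-p}(y^p-y)=c\,x^{pb+1}s^{-m}=c\,\omega^m.
\end{equation}
Hence $x\in E_b(u)$. An $N$-th root $\omega^{1/N}$ is a $bN$-th root of $u$.
So $x^{a/N}/\omega^{1/N}$, which is an $N$-th root of $s$, lies in $E(u)$.
\end{proof}

\begin{proposition}
\label{going up}
Let $K\subset K'$ be fixed fields of finite subgroups of $\Aut(k[[t]])$, with
$K'/K$ cyclic of degree $p$. For every uniformizer $s$ of $K$ and every $N$,
there is a uniformizer $u$ of $K'$ with $s\to_Nu$.
\end{proposition}

\begin{proof}
By Artin--Schreier theory, $K'=K(y_0)$ with $y_0^p-y_0=f\in K$. As $k$ is
perfect and $K'/K$ is totally ramified, we may assume that $f$ has a pole of
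order $m$ prime to $p$. Extracting an $m$-th root, we write
$f=c\,\phi(s)^{-m}$ with $c\in k^{\times}$ and $\phi\in\Nott$.

By Proposition \ref{density}, there is $\psi\equiv\phi\bmod X^{m+2}$ such that
$s\to_Ns'$, where $s'=\psi(s)$. The element $\delta=c(s')^{-m}-f$ lies in
$sk[[s]]$. Therefore $y=y_0-\sum_{j\geq 0}\delta^{p^j}$ lies in $K'$ and
satisfies
$$
y^p-y=c(s')^{-m}.
$$
Take $N'$ as in Lemma \ref{composition} for the relation $s\to_Ns'$. Lemma
\ref{move 3} gives $u\in K'$ with $v(u)=v(s)/p$ and $s'\to_{N'}u$. This is a
uniformizer of $K'$, and $s\to_Nu$.
\end{proof}

\section{Sparse form of a finite group action}
\label{sec main}

\subsection{The main theorem}

\begin{theorem}
\label{uniformizer}
Let $G$ be a finite subgroup of $\Aut(k[[t]])$ and $M\geq 1$. There is a
uniformizer $w$ of $L$ with $w\equiv t\bmod t^{M+1}$ such that
$\sigma(w)\in R(w)$ for all $\sigma\in G$. Moreover, $w$ is algebraic over the
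field $k(\sigma(t)\mid\sigma\in G)$.
\end{theorem}

\begin{proof}
Let $P$ be the normal subgroup of those $\sigma\in G$ with
$\sigma(t)\equiv t\bmod t^2$. It is a $p$-group (see Section \ref{appendix}).
The quotient $G/P$ embeds in $k^{\times}$, so its order $e$ is prime to $p$.
The norm $z_0=\prod_{\sigma\in P}\sigma(t)$ is a uniformizer of $K_0=L^P$.
Define a character $\chi:G/P\to k^{\times}$ by
$\sigma(z_0)\equiv\chi(\sigma)z_0\bmod z_0^2$, and put
$$
z=\frac1e\sum_{\sigma\in G/P}\chi(\sigma)^{-1}\sigma(z_0).
$$
Then $z$ is a uniformizer of $K_0$, and $\sigma(z)=\chi(\sigma)z$ for all
$\sigma\in G$.

Choose subgroups $P=P_0\supset P_1\supset\cdots\supset P_r=1$, each normal of
index $p$ in the preceding one, and put $K_i=L^{P_i}$. We construct
uniformizers $s_i$ of $K_i$ with $z\to_1s_i$, starting from $s_0=z$. Given
$s_i$, take $N'$ as in Lemma \ref{composition} for the relation $z\to_1s_i$.
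Proposition \ref{going up} gives a uniformizer $s_{i+1}$ of $K_{i+1}$ with
$s_i\to_{N'}s_{i+1}$, and then $z\to_1s_{i+1}$.

Now $s_r$ is a uniformizer of $L$, so $t=\phi(s_r)$ for some
$\phi\in k^{\times}X+X^2k[[X]]$. We apply Lemma \ref{composition} once more,
and then Proposition \ref{density} to $\phi$ and $s_r$. This gives a uniformizer
$u\equiv t\bmod t^{M+1}$ with $z\to_1u$. In other words,
$$
u\in E_1(z)\subset E(u).
$$

Let $\sigma\in G$, and extend it to an automorphism of $\Omega$ over $\kb$.
Such an automorphism permutes the saturated subfields. Hence
$$
\sigma(u)\in\sigma(E_1(z))=E_1(\chi(\sigma)z)=E_1(z)\subset E(u).
$$
Corollary \ref{criterion} now gives the required $w\in k[u]$. Since
$w\in E_1(z)$, it is algebraic over $k(z)$, and $z$ is a polynomial in the
$\sigma(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{uniformizer} to the group of all $\sigma$ with
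$\sigma_t\in G$, and write $w=\phi(t)$. By \eqref{conjugation}, the series
$\phi\circ f\circ\phi^{-1}$ for $f\in G$ are the series $\sigma_w$, and
$\sigma_w(w)\in R(w)$. Assertions (1) and (2) follow from Propositions
\ref{R is sparse} and \ref{R is closed form}. Assertion (3) follows from the
last statement of Theorem \ref{uniformizer}.
\end{proof}

\subsection{Elements of order $p$}
For groups of order $p$, Lemma \ref{move 3} alone gives the following sparse
counterpart of Klopsch's formula.

\begin{proposition}
Let $m\geq1$ be prime to $p$ and $c\in k^{\times}$. Choose $q$ with
$pq\equiv 1\bmod (p-1)m$, and define $a$ and $b$ by \eqref{a and b}. Put
$$
h(T)=\sum_{j\geq 0}T^{(q^j-1)/b},\qquad
\theta(T)=h(T)\sum_{l=0}^{p-2}\big(-Th(T)^b\big)^l .
$$
Then $X\theta(cX^m)^a$ is a sparse element of order $p$, conjugate in $\Nott$
to $\kappa_{m,c}$.
\end{proposition}

\begin{proof}
The series $h$ satisfies $h=1+T^{p-1}h^q$ and has $O(\log n)$ terms of degree
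at most $n$. Hence $X\theta(cX^m)^a$ is sparse.

Take for $L$ the extension of $k((s))$ defined by $y^p-y=s^{-m}$, and let
$\sigma$ be its automorphism over $k((s))$ with $\sigma(y)=y+1$. We use the
uniformizer $u$ and the elements $x,\omega$ from Lemma \ref{move 3} and its
proof. Then $\sigma(u)=u(1+1/y)^{-a}$. Since $v(x)>0$, equation \eqref{key}
gives $x=\sum_{j\geq0}\omega^{mq^j}=\omega^mh(u^m)$. Therefore
$$
1/y=x^b=u^mh(u^m)^b,\qquad 1-y^{1-p}=\omega^m/x=h(u^m)^{-1}.
$$
As $(1+1/y)\sum_{l=0}^{p-2}(-1/y)^l=1-y^{1-p}$, we obtain
$(1+1/y)^{-1}=\theta(u^m)$. Thus $\sigma_u=X\theta(X^m)^a$ has order $p$.

Conjugating over $\kb$ by $X\mapsto c^{1/m}X$, we see that $X\theta(cX^m)^a$
has order $p$. It is congruent to $X-(c/m)X^{m+1}$ modulo $X^{m+2}$, because
$am\equiv1\bmod p$. The depth and the leading coefficient are invariant under
conjugation in $\Nott$, so Theorem \ref{Klopsch} identifies its class.
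\end{proof}

\section{Appendix: generators of the Nottingham group}
\label{appendix}

We prove the statement used in Proposition \ref{density}. It rests on the
standard formulas for commutators and powers in $\Nott$ (see \cite{Ca}).
Put $\Nott_n=X+X^{n+1}k[[X]]$. These are normal subgroups, and the coefficient
of $X^{n+1}$ identifies $\Nott_n/\Nott_{n+1}$ with the additive group of $k$.
Hence the $p^j$-th iterate of any element of $\Nott$ lies in $\Nott_{j+1}$. In
particular, the finite subgroups of $\Nott$ are $p$-groups.

\begin{proposition}
\label{generators}
Let $H$ be a closed subset of $\Nott$ which contains $X$ and is stable under
composition. Call $n\geq1$ full if $H\cap\Nott_n$ maps onto
$\Nott_n/\Nott_{n+1}$. Suppose that every $n$ prime to $p$ is full. If $p=2$,
suppose also that every $n\equiv 2\bmod 4$ is full. Then $H=\Nott$.
\end{proposition}

\begin{proof}
For $\phi\in H$, the $(p^j-1)$-th iterates of $\phi$ converge to $\phi^{-1}$.
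So $H$ is a closed subgroup, and it is enough to show that every $n$ is full.

Let $\phi=X+f$ and $\psi=X+g$, where $f=aX^{i+1}+\cdots$ and
$g=bX^{j+1}+\cdots$. Taylor expansion gives
\begin{equation}
\label{Taylor}
\phi\circ\psi\equiv X+f+g+(i+1)ab\,X^{i+j+1}\mod X^{i+j+2}.
\end{equation}
It follows that
$$
(\psi\circ\phi)^{-1}\circ(\phi\circ\psi)\equiv X+(i-j)ab\,X^{i+j+1}
\mod X^{i+j+2}.
$$
Suppose that $p$ is odd and $p\mid n$. Then $i=n-1$ and $j=1$ are full, and
$i-j\neq0$ in $k$. Hence $n$ is full.

Suppose that $p=2$ and that $i$ is even and full. By \eqref{Taylor},
$\phi\circ\phi\equiv X+a^2X^{2i+1}\bmod X^{2i+2}$. Since $k$ is perfect, $2i$
is full. Starting from the integers congruent to $2$ modulo $4$, we obtain all
positive even integers.
\end{proof}

\end{document}
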